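# Variable-Length Stop-Feedback Codes for the Multiple Access Channel: The Exact Second-Order Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the second-order performance of variable-length stop-feedback codes for the two-transmitter discrete memoryless multiple access channel. Let $N$ be the average decoding time and $\epsilon$ the error probability. For every such channel, we show that no code exceeds the capacity region, scaled by $N/(1-\epsilon)$, by more than $O(N^{0.49})$ nats. For channels that satisfy an identifiability condition, we find the exact coefficient of $\sqrt N$ at every boundary point with positive rates. The condition holds for the adder channels and for almost every channel with $|\mathcal Y|\ge|\mathcal X_1|+|\mathcal X_2|-1$. The coefficient is the value of a single-letter optimal control problem. It is zero where only one rate constraint binds, and it is strictly positive at nondegenerate corner points. Yavas, Kostina, and Effros asked whether the square-root penalty at corner points can be removed; for discrete channels, the answer is no. Sparse feedback attains the optimum, since $\log^*N+\omega(1)$ decoding times suffice.

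## I. Introduction

On a point-to-point channel, a receiver that can end the transmission when it is ready to decode removes the square-root gap to capacity. On a multiple access channel (MAC), the same stop signal has two further effects. First, the receiver must wait for the slowest of several rate constraints, which may cost order $\sqrt N$. Second, the receiver selects among codeword pairs by deciding when to stop. The two inputs are therefore dependent given that transmission continues, and this dependence might be worth order $\sqrt N$. We show that the second effect vanishes at this order, and we compute the first.

### A. Literature Review on Variable-Length Feedback Codes

Polyanskiy *et al.* [2] show that variable-length stop-feedback (VLSF) codes carry $NC/(1-\epsilon)-O(\log N)$ nats over a discrete memoryless channel of capacity $C$, and that no feedback code carries more than $NC/(1-\epsilon)+O(1)$. Yavas [3] identifies the logarithmic term under full feedback when the divergences between channel rows are finite.

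Trillingsgaard and Popovski [4] give achievability bounds for VLSF codes over the discrete memoryless MAC (DM-MAC). Truong and Tan [5] study the Gaussian MAC with average power constraints, where their achievability and converse bounds differ by order $\sqrt N$. Yavas *et al.* [1] reduce the achievable backoff to $\log N+O(1)$ when only one rate constraint is active, and they ask whether this is also possible at corner points. The converse listed for the DM-MAC in [1, Table I] is attributed to [5], which treats the Gaussian channel. We know of no converse for general DM-MACs that is accurate to $o(\sqrt N)$.

The closest variable-length result concerns the common-message broadcast channel, for which Trillingsgaard *et al.* [6] prove a square-root penalty. Two features of our formula appear in their work: the decoding time is a maximum of crossing times, and the input distribution may vary with time. That problem has one transmitter, so dependence between inputs does not arise.

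For fixed-length MAC codes, such dependence is handled by the wringing method of Dueck [7] and Ahlswede [8]. Kosut [9] sharpens it to an $O(\sqrt n)$ remainder, which is as large as the term we seek. Scarlett *et al.* [10] derive the constant-composition dispersion matrix used below. Tan [11], [12] determines the fixed-length second-order region of the Gaussian MAC at its corner points and on its sum-rate face. Fixed-length converses do not settle our problem. They bound the distribution of the decoding time, but they do not prevent the receiver from spending its error budget early on the codeword pairs that would be slowest.

### B. Contributions of This Work

1. Theorem 1 is a converse with remainder $O(N^{0.49})$ for every two-transmitter DM-MAC.
2. Theorem 2, our main result, gives the minimum average decoding time up to $o(\sqrt N)$. The converse allows a decoding attempt after every symbol. The matching code uses $\log^*N+\omega(1)$ attempts.
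3. Theorem 3 evaluates the coefficient of $\sqrt N$ and shows when it is positive.

**Table I.** Second-order term of $\log M_i$ along a fixed rate direction $R$. The first-order term is $NR_i/(1-\epsilon)$.

| Boundary point | Channel | Earlier achievability | This paper |
|---|---|---|---|
| Simple | Every DM-MAC | $-O(\log N)$ if the other constraints are slack [1] | $o(\sqrt N)$ |
| Corner | Identifiable DM-MAC | $-O(\sqrt N)$, by the decoding rule of [4], [5] | $-\kappa(0)R_i\sqrt{N/(1-\epsilon)}$ |

Several tools are adapted from elsewhere. The extremal rectangle in Lemma 2 is Kosut's device [9]. Lemma 3 combines information penalties, as in [15], with a perturbation argument, as in [16]. Conditioning on a few bits to reduce a covariance matrix is in the spirit of [17], and Tan [11] also uses spectral regularity of codebooks. That good codes have nearly product outputs is the theme of [13].

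Section II gives notation, Section III states the results, and Section IV concludes. The proofs are in the Appendices.

## II. Preliminaries

### A. Notation

Logarithms are natural, and $\log^*n$ is the number of times the logarithm must be applied to $n$ to reach a value at most 1. The index $S\in\{1,2,12\}$ denotes a nonempty set of transmitters. For $a\in\mathbb R^2$, put $\vec a=(a_1,a_2,a_1+a_2)$. Put $M_{12}=M_1M_2$ and $\log\vec M=(\log M_S)_S$.

Inequalities and positive and negative parts of vectors are entrywise. We write $|\cdot|$ for the Euclidean norm of a vector and $\|\cdot\|$ for the operator norm of a matrix. Powers of $n$ are rounded to integers where needed. Implied constants never depend on the code.

### B. The DM-MAC and Its Information Densities

The channel is a kernel $\mathsf P(y|x)$, $x=(x_1,x_2)$, on finite alphabets $\mathcal X_1,\mathcal X_2,\mathcal Y$. For a pair $p=(p_1,p_2)$ of input distributions, used independently, let $q_{p,S}(y|x_{S^c})$ be the average of $\mathsf P(y|x)$ over $x_S$. Define

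$$\imath_{p,S}(x,y)=\log\frac{\mathsf P(y|x)}{q_{p,S}(y|x_{S^c})},\qquad \imath_p=(\imath_{p,S})_S,$$

$$\mathbf I(p)=\mathbb E[\imath_p],\qquad \mathbf V(p)=\operatorname{Cov}\big(\imath_p-\mathbb E[\imath_p|X_1]-\mathbb E[\imath_p|X_2]\big).$$

Thus $I_S(p)=I(X_S;Y|X_{S^c})$. Both $\mathbf I$ and $\mathbf V$ are continuous in $p$.

A *time-sharing law* $\rho$ is a finitely supported distribution on pairs $p$, and $\mathbf I(\rho),\mathbf V(\rho)$ are the corresponding averages. The pairs $(\mathbf I(\rho),\mathbf V(\rho))$ form a compact convex set. Put

$$\mathcal I=\{v\in\mathbb R_+^3: v\le \mathbf I(\rho)\text{ for some }\rho\},\qquad C_\mu=\max_p\,\mu\cdot\mathbf I(p)\quad(\mu\in\mathbb R_+^3).$$

The capacity region is $\mathcal C=\{R\in\mathbb R_+^2:\vec R\in\mathcal I\}$.

**Definition 1.** The channel is *identifiable* if, for every $p_2$, the distributions $\sum_{x_2}p_2(x_2)\mathsf P(\cdot|x_1,x_2)$, $x_1\in\mathcal X_1$, are linearly independent, and the same holds with the transmitters exchanged.

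Every integer adder $Y=X_1+X_2$ is identifiable, because a product of nonzero polynomials is nonzero. It remains so when followed by erasures of probability less than 1.

Identifiability fails only if $\sum_x h(x_1)p_2(x_2)\mathsf P(\cdot|x)=0$ for some $p_2$ and some nonzero $h$ with zero sum, or symmetrically. This imposes $|\mathcal Y|-1$ independent linear conditions on $\mathsf P$. Up to scaling, $(h,p_2)$ has $|\mathcal X_1|+|\mathcal X_2|-3$ parameters. Hence almost every channel with $|\mathcal Y|\ge|\mathcal X_1|+|\mathcal X_2|-1$ is identifiable.

## III. VLSF Codes for the DM-MAC

### A. Definitions

**Definition 2.** Let $W=(W_1,W_2)$ be uniform on $[M_1]\times[M_2]$. An $(N,L,M_1,M_2,\epsilon)$-VLSF code consists of

1. a set of at most $L\le\infty$ nonnegative integer decoding times;
2. a random variable $U$, independent of $W$ and known to all terminals;
3. encoders $X_{it}=\mathsf f_{it}(U,W_i)$, for $i=1,2$ and $t\ge1$;
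4. a stopping time $\tau$ of $(U,Y^t)_{t\ge0}$ that takes values among the decoding times and satisfies $\mathbb E[\tau]\le N$;
5. an estimate $\hat W=\mathsf g(U,Y^\tau)$ with $\mathbb P[\hat W\ne W]\le\epsilon$.

Let $N^*(M_1,M_2,L,\epsilon)$ be the infimum of $N$ over such codes.

Fix a boundary point $R$ of $\mathcal C$ with $R_1,R_2>0$. A law $\rho$ is *admissible* if $\mathbf I(\rho)\ge\vec R$. A nonzero $\mu\ge0$ *supports* $R$ if $\mu\cdot\vec R=C_\mu$. Such a $\mu$ exists because $\vec R$ lies on the boundary of the convex set $\mathcal I-\mathbb R^3_+$.

We call $R$ *simple* if all supporting vectors are multiples of one coordinate vector. Otherwise some supporting vector has at least two positive entries, and we call $R$ a *corner point*.

If an admissible law leaves two of the three constraints slack, then $R$ is simple. If $\mathcal C$ has a normal $(\alpha_1,\alpha_2)$ at $R$ with $\alpha_1>\alpha_2>0$, then $(\alpha_1-\alpha_2,0,\alpha_2)$ supports $R$. So, in addition to the usual corners, every boundary point with a supporting line of slope other than $0,-1,\infty$ is a corner point.

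**Definition 3.** A *schedule* is a map $z:\mathbb R\to\mathbb R^3$ such that $z(s)-z(s')\in(s-s')\mathcal I$ for $s>s'$, and $z(s)=s\vec R$ for all sufficiently negative $s$. For $g,\beta\in\mathbb R^3$, define

$$T(z,g)=\inf\{s:z(s)\ge g\},\qquad \kappa(\beta)=\inf_{\rho,z}\mathbb E\big[T(z,\beta+G)\big].\tag{1}$$

Here $\rho$ is admissible, $z$ is a schedule, and $G\sim\mathcal N(0,\mathbf V(\rho))$.

The law $\rho$ governs the bulk of the codewords. The schedule describes the mean information accumulated near the expected decoding time, on the scale $\sqrt N$. It must be chosen without knowledge of $G$, since the transmitters learn only when to stop.

### B. Our Converse Bound for Every DM-MAC

**Theorem 1.** Fix any DM-MAC, $\epsilon\in[0,1)$, and $\mu\ge0$ with $C_\mu>0$. As $N\to\infty$, every $(N,\infty,M_1,M_2,\epsilon)$-VLSF code satisfies

$$\mu\cdot\log\vec M\le\frac{NC_\mu}{1-\epsilon}+O(N^{0.49}).\tag{2}$$

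*Proof sketch.* A nearly optimal code makes almost all of its errors early. Conditioning on success therefore correlates the messages mainly through short prefixes of the codewords. We wring out the dependence of the prefixes and the remaining dependence at two different prices. The prefixes say little about a typical later symbol, so their residual dependence is worth $o(\sqrt N)$. See Appendix B. ∎

Thus the single-constraint codes of [1] are optimal at order $\sqrt N$. The exponent $0.49$ is not optimized.

### C. The Exact Second-Order Term

**Theorem 2.** Fix $\epsilon\in(0,1)$, $b\in\mathbb R^2$, and a boundary point $R$ with $R_1,R_2>0$. Suppose that $R$ is simple or that the channel is identifiable. Let

$$\log M_i=nR_i+\sqrt n\,b_i+o(\sqrt n),\qquad i=1,2,$$

and let $L=L_n\le\infty$ satisfy $L_n-\log^*n\to\infty$. Then

$$N^*(M_1,M_2,L,\epsilon)=(1-\epsilon)\big(n+\kappa(\vec b)\sqrt n\big)+o(\sqrt n).\tag{3}$$

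*Proof sketch.* The code is constant-composition in the bulk and follows a schedule near time $n$. For the converse, we partition the message pairs into rectangles in two stages. The coarse stage costs $o(\sqrt n)$ nats and fixes a schedule. The fine stage reveals the codeword prefixes, which makes the early stopping decision independent of the later information densities. We then prove a central limit theorem on each fine rectangle where the code is reliable. See Appendices D and E. ∎

No uniqueness of the optimal input distribution is assumed. Taking $b=0$, the largest message sizes in the direction $R$ are

$$\log M_i=\frac{NR_i}{1-\epsilon}-\kappa(0)R_i\sqrt{\frac N{1-\epsilon}}+o(\sqrt N).\tag{4}$$

### D. Evaluating the Coefficient

**Theorem 3.**

a) If $R$ is simple, with binding constraint $S$, then $\kappa(\beta)=\beta_S/R_S$.

b) For every supporting $\mu$, with $H\sim\mathcal N(0,2\mathbf V(\rho))$,

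$$\kappa(\beta)\ge\frac{\mu\cdot\beta}{C_\mu}+\frac1{2C_\mu}\min_{\rho\text{ admissible}}\mathbb E\big[\min\{\mu\cdot H^+,\mu\cdot H^-\}\big].\tag{5}$$

In particular, $\kappa(0)>0$ if, for every admissible $\rho$, the principal submatrix of $\mathbf V(\rho)$ on the support of $\mu$ has rank at least 2.

c) Suppose that the admissible law $\rho$ is unique, that $R_S=\max_pI_S(p)$ for all $S$ in a set $\mathcal A$, and that $I_S(\rho)>R_S$ for $S\notin\mathcal A$. Then

$$\kappa(\beta)=\mathbb E\Big[\max_{S\in\mathcal A}\frac{\beta_S+G_S}{R_S}\Big].\tag{6}$$

*Proof.* See Appendix C. ∎

As an example, take the binary adder channel whose output is erased with probability $\delta\in[0,1)$, at the corner $R=(1-\delta)(1,\tfrac12)\log2$. Only uniform inputs are admissible, and part c) applies with $\mathcal A=\{1,12\}$. The variable $\imath_{12}/R_{12}-\imath_1/R_1$ is zero on an erasure. Otherwise it equals $\pm1/(3(1-\delta))$, according as $X_1=X_2$ or not. Its conditional mean given either input is zero, and its variance is $1/(9(1-\delta))$. Hence

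$$\kappa(0)=\frac1{3\sqrt{2\pi(1-\delta)}}.$$

For the noiseless adder, the optimal code loses $\sqrt{N/(8\pi(1-\epsilon))}+o(\sqrt N)$ bits in $\log_2M_1M_2$ at this corner. A backoff of $O(\log N)$ is therefore impossible.

## IV. Conclusions

The dependence that stop feedback creates between two transmitters yields no gain at order $\sqrt N$. At corner points, waiting for the slowest constraint has a cost of that order, given exactly by (1) for identifiable channels. A number of decoding times that grows barely faster than $\log^*N$ performs as well, to this order, as feedback after every symbol.

Our results do not cover corner points of nonidentifiable channels, more than two transmitters, or the Gaussian MAC. At simple points, the gap between (2) and the logarithmic achievability bound of [1] remains open.

## Appendix A: Supporting Lemmas

### A.I. Conventions

Let $\Gamma=\{\hat W=W\}$. We let the channel keep running after $\tau$. For $\lambda>0$, define

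$$\Pi=\lambda1_\Gamma-\tau.$$

If $\mathbb E[\Pi]\le r$ for every deterministic code with the given message sizes, then averaging over $U$ shows that every code satisfies

$$N\ge(1-\epsilon)\lambda-r.\tag{7}$$

In Appendices A, B, and E, the code is deterministic, $\mu\cdot\log\vec M=nC_\mu+O(\sqrt n)$, and $\lambda=n+O(\sqrt n)$. We put

$$\nu=n^{0.52},\qquad m=n-\nu.$$

A *rectangle* is a product of two message sets. A probability is *negligible* if it is smaller than every power of $1/n$.

For a pair $\pi$ of input distributions, the *reference* $\pi$ means the kernels $(1-\frac1n)q_{\pi,S}+\frac1{n|\mathcal Y|}$. Let $\jmath_\pi(x,y)\in\mathbb R^3$ be the information density with these kernels in the denominator, set to zero where $\mathsf P(y|x)=0$. Let $d_\pi(x)$ be its conditional mean given $x$. Identify letters with point masses and extend $d_\pi$ bilinearly. Then

$$\jmath_\pi=O(\log n),\qquad d_\pi(p)\ge\mathbf I(p)\ \text{ for all }p,\qquad d_\pi(\pi)\le\mathbf I(\pi)+\tfrac2n\mathbf 1.\tag{8}$$

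We call a sum of $j$ terms $\jmath_{\pi_t}(X_t,Y_t)-d_{\pi_t}(X_t)$ a *noise sum* if its references are chosen independently of the channel noise. By Hoeffding's inequality, such a sum is $O(\sqrt j\log^2n)$ except with negligible probability.

### A.II. Change of Measure

**Lemma 1.** Let $Z$ be a finite-valued label drawn from a kernel $\sigma(\cdot|W,Y^\tau)$. Let $\jmath_S(t)$ be the accumulated information density up to time $t$, with positive denominators $q_u^Z(y|x_{S^c})$ that may depend on the time $u$ and the label.

a) If $Z$ is a function of $W$ with at most $e^\ell$ values, then
$$\mathbb P[\Gamma,\ \jmath_S(\tau)<\log M_S-\ell-\gamma]\le e^{-\gamma}.$$

b) For every event $\mathcal F\subseteq\Gamma$ determined by $(W,Y^\tau)$,
$$\log M_S\le\mathbb E[\jmath_S(\tau)|\mathcal F]+I(Z;W,Y^\tau|\mathcal F)-\log\mathbb P[\mathcal F].$$

*Proof.* Let $Q^z_{w_{S^c}}$ be the output law defined by the denominators. For any distribution $r$ on labels,

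$$\mathbb E\left[1_\Gamma M_Se^{-\jmath_S(\tau)}\frac{r(Z)}{\sigma(Z|W,Y^\tau)}\right]\le\sum_zr(z)\frac{M_S}{M_1M_2}\sum_wQ^z_{w_{S^c}}[\tau<\infty,\hat W=w]\le1.$$

For a), take $r$ uniform and use Markov's inequality. For b), take $r$ to be the law of $Z$ given $\mathcal F$ and use Jensen's inequality. ∎

### A.III. Wringing on a Rectangle

**Lemma 2.** Let $t_0\le2n$, and let $\mathcal F\subseteq\Gamma\cap\{\tau\le t_0\}$ have probability at least $n^{-2}$. Put $j_n=2n^{0.49}\log n$. There is a rectangle $\mathcal M=\mathcal M_1\times\mathcal M_2$ of probability at least $e^{-j_n}$ with the following properties.

- Each message in $\mathcal M_i$ has positive probability given $\mathcal F$.
- Let $W$ be uniform on $\mathcal M$, and let $A$ be a function of $W_1$ with at most $e^\ell$ values. Let $\pi_{it}$ be the law of $X_{it}$, and let $\pi^A_{1t}$ be the law of $X_{1t}$ given $A$. Then
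$$\sum_{t\le t_0}\mathbb E\big[\mu\cdot\mathbf I(\pi_{1t}^A,\pi_{2t})\big]\ge nC_\mu-O(\ell+n^{0.51}\log n).\tag{9}$$
The same holds with the transmitters exchanged.

*Proof.* Put $\eta=n^{-0.49}$. Choose a nonempty rectangle $\mathcal M$ that maximizes $\mathbb P[\mathcal F|\mathcal M]\,\mathbb P[\mathcal M]^\eta$. Deleting a message that is incompatible with $\mathcal F$ would increase this quantity, which gives the first property. Comparison with the full rectangle gives $\mathbb P[\mathcal F|\mathcal M]\ge n^{-2}$ and $\mathbb P[\mathcal M]\ge e^{-j_n}$.

Let $\mathbb P_1=\mathbb P[\cdot|\mathcal M]$ and $\mathbb P_2=\mathbb P[\cdot|\mathcal M,\mathcal F]$. By maximality, every subrectangle $\mathcal M'$ satisfies

$$\mathbb P_2[\mathcal M']\le\mathbb P_1[\mathcal M']^{1-\eta}\le\mathbb P_1[\mathcal M']+\eta.$$

Its complement is a disjoint union of two rectangles, so the two probabilities differ by at most $2\eta$. Integrating over level sets gives

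$$|\mathbb E_2[f(W_1)g(W_2)]-\mathbb E_1[f(W_1)g(W_2)]|\le8\eta\qquad\text{for }|f|,|g|\le1.\tag{10}$$

Use the references $(\pi^A_{1t},\pi_{2t})$, and write $d_t$ for their mean densities. Give $A$ one extra value outside $\mathcal M_1$. Apply Lemma 1a), with $\gamma=2j_n$, to the code that always stops at $t_0$ and outputs $\hat W$ if $\tau\le t_0$. The exceptional event of that lemma and the exceptional event of the noise sum both remain negligible under $\mathbb P_2$. Since $d_t\ge0$,

$$\sum_{t\le t_0}\mathbb E_2[\mu\cdot d_t(X_t)]\ge nC_\mu-O(\ell+\sqrt n\log^2n).$$

Each $d_t(X_t)$ is a sum of $|\mathcal X_2|$ products $f(W_1)g(W_2)$ of size $O(\log n)$. By (10), replacing $\mathbb E_2$ with $\mathbb E_1$ changes the sum by $O(n\eta\log n)$. Now (8) gives (9). ∎

With $t_0=m$ and constant $A$, (9) would contradict $\mu\cdot\mathbf I\le C_\mu$. Therefore, for large $n$,

$$\mathbb P[\Gamma,\ \tau\le m]<n^{-2}.\tag{11}$$

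For $\nu\le k\le n^{0.9}$, define

$$\mathcal E=\{\tau>k\},\qquad\mathcal F=\Gamma\cap\{m<\tau\le n+2k\}.$$

Outside the event in (11),

$$\Pi\le(\lambda-\tau)1_{\mathcal F}-k1_{\mathcal E\setminus\mathcal F}\le2\nu1_{\mathcal F}-k1_{\mathcal E\setminus\mathcal F}.\tag{12}$$

## Appendix B: Proof of Theorem 1

### B.I. Wringing at Two Prices

**Lemma 3.** Let $W=(W_1,W_2)$ have any law on a finite set. Let $B_i$ be a function of $W_i$, put $B=(B_1,B_2)$, and let $0<a\le a'$. Define

$$J=I(W_1;W_2)-I(B_1;B_2)=D(P_W\|P_BP_{W_1|B_1}P_{W_2|B_2}).$$

There is a finite-valued $Z$ such that

$$I(Z;W)+aI(B_1;B_2|Z)+a'\,\mathbb E[J_Z]\le aI(B_1;B_2)+a'J,\tag{13}$$

where $J_z$ is the value of $J$ under the law given $Z=z$. Moreover, under each of these conditional laws, all functions $f(W_1)$ and $g(W_2)$ satisfy

$$|\operatorname{Cov}(\bar f,\bar g)|\le\tfrac2a\|\bar f\|_2\|\bar g\|_2,\qquad|\mathbb E[fg]-\mathbb E[\bar f\bar g]|\le\tfrac4{a'}\|f\|_2\|g\|_2,\tag{14}$$

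where $\bar f=\mathbb E[f|B_1]$ and $\bar g=\mathbb E[g|B_2]$.

*Proof.* Let $\varphi(P)=-H(W)+aI(B_1;B_2)+a'J$, evaluated under $P$. This function is continuous, so its lower convex envelope at $P_W$ is attained by a finite mixture. Let $Z$ index the mixture. Comparison with the trivial mixture gives (13).

Fix a component $P$ and a mean-zero function $h$. Splitting $P$ into $P(1\pm sh)$ cannot lower the average of $\varphi$. Taking the second derivative at $s=0$ gives

$$\|h\|_2^2+a'Q_W(h)-(a'-a)Q_B(h)\ge0,\tag{15}$$

where

$$Q_W(h)=\|h\|_2^2-\sum_i\|\mathbb E[h|W_i]\|_2^2,\qquad Q_B(h)=\|\mathbb E[h|B]\|_2^2-\sum_i\|\mathbb E[h|B_i]\|_2^2.$$

Take $h=f+g$, where $f$ and $g$ have mean zero and unit norm. Then $\|h\|_2^2\le4$, and

$$Q_W(h)=-2\mathbb E[fg]-\|\mathbb E[g|W_1]\|_2^2-\|\mathbb E[f|W_2]\|_2^2.$$

If $f,g$ are functions of $B_1,B_2$, then $Q_W(h)\le Q_B(h)\le-2\mathbb E[fg]$. So (15) gives $\mathbb E[fg]\le2/a$.

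If instead $\mathbb E[f|B_1]=0$, then $Q_B(h)\ge-\|\mathbb E[g|B_1]\|_2^2\ge-\|\mathbb E[g|W_1]\|_2^2$. So (15) gives $\mathbb E[fg]\le2/a'$. The same holds with the transmitters exchanged.

Changing signs, and writing $fg-\bar f\bar g=(f-\bar f)g+\bar f(g-\bar g)$, proves (14). ∎

### B.II. Proof of the Converse

Put $n=\lfloor\mu\cdot\log\vec M/C_\mu\rfloor$, $\lambda=n$, and $k=n^{0.9}$. By (7), it suffices to show that $\mathbb E[\Pi]\le n^{0.49}$ for large $n$. Suppose otherwise. Then (11) and (12) give

$$\mathbb P[\mathcal F]\ge n^{-0.04},\qquad\mathbb P[\mathcal E\setminus\mathcal F]\le2n^{-0.38}\,\mathbb P[\mathcal F].\tag{16}$$

A tilde denotes conditioning on $\mathcal F$. We will prove that

$$\tilde{\mathbb E}[n-\tau]=O(n^{0.48}\log n),\tag{17}$$

which contradicts (12) and the supposition.

*1) The label for times $t\le m$.* Let $B_i=X_i^k$. The messages are independent under $\mathbb P$, so (16) gives

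$$\tilde I(B_1;B_2)\le\tilde I(W_1;W_2)\le\log n.$$

Given $B$ and $\mathcal E$, the messages are independent with laws $P_{W_1|B_1}$ and $P_{W_2|B_2}$. Hence

$$\tilde J\le D(\tilde P_W\|P_{W|\mathcal E})\le\log\frac{\mathbb P[\mathcal E]}{\mathbb P[\mathcal F]}\le2n^{-0.38}.$$

Apply Lemma 3 to $\tilde P_W$ with $a=n^{0.48}$ and $a'=n^{0.8}$. We obtain

$$\tilde I(Z;W)=O(n^{0.48}\log n),\qquad\tilde{\mathbb E}[J_Z]=O(n^{-0.32}\log n).\tag{18}$$

Generate $Z$ from $W$ by the resulting kernel, independently of the noise, with the kernel extended arbitrarily off the support of $\tilde P_W$.

Under $\tilde{\mathbb P}$, let $\pi_{it}$ be the law of $X_{it}$ given $Z$, and let $p_{it}$ be its law given $(Z,B_i)$.

*2) The pairs $p_t$ are nearly optimal.* Define

$$\Delta=\frac1m\sum_{t\le m}\tilde{\mathbb E}[C_\mu-\mu\cdot\mathbf I(p_t)].$$

Apply Lemma 1b) with label $(Z,B)$, references $p_t$ for $t\le m$, and uniform denominators afterwards. The label, the noise sum, and the times after $m$ contribute $O(k)$. So

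$$nC_\mu\le\sum_{t\le m}\tilde{\mathbb E}[\mu\cdot d_{p_t}(X_t)]+O(k).$$

By Pinsker's inequality and (18), the law of $X_t$ given $(Z,B)$ is within $O(n^{-0.15})$ of $p_{1t}\times p_{2t}$ in expected total variation. With (8), this gives $\Delta=O(n^{-0.1})$.

*3) The mean information up to time $m$.* Fix $t\le m$ and condition on $Z$. Put $\gamma_t=\mu\cdot d_{\pi_t}(p_t)$. This is a matrix of rank at most $|\mathcal X_1|$ in $(B_1,B_2)$. Let $\mathbb E_\otimes$ denote expectation under the product of the marginals of $B$. By (8) and (14),

$$\tilde{\mathbb E}[\mu\cdot d_{\pi_t}(X_t)]=\tilde{\mathbb E}[\gamma_t]+O\Big(\frac{\log n}{a'}\Big),\qquad\mathbb E_\otimes[\gamma_t]\le C_\mu+O(1/n),$$

and $\tilde{\mathbb E}[\gamma_t]\le C_\mu+O(\log n/a)$.

Both $\gamma_t$ and $C_\mu$ are at least $\mu\cdot\mathbf I(p_t)$. Therefore

$$\tilde{\mathbb E}|\gamma_t-C_\mu|\le2\tilde{\mathbb E}[C_\mu-\mu\cdot\mathbf I(p_t)]+O(\log n/a).$$

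The function $(\gamma_t-C_\mu)^2$ is a sum of $O(1)$ products of size $O(\log^2n)$. So (14) also gives

$$\mathbb E_\otimes[(\gamma_t-C_\mu)^2]\le O(\log n)\,\tilde{\mathbb E}|\gamma_t-C_\mu|+O(\log^2n/a).$$

Subtract the row and column means from $\gamma_t$ and take a singular value decomposition under $\mathbb E_\otimes$. Applying (14) to each of the at most $|\mathcal X_1|$ terms gives

$$\tilde{\mathbb E}[\gamma_t]-\mathbb E_\otimes[\gamma_t]\le\frac2a\sqrt{|\mathcal X_1|\,\mathbb E_\otimes[(\gamma_t-C_\mu)^2]}.$$

Average over $Z$, sum over $t$, and use Jensen's inequality. The result is

$$\sum_{t\le m}\tilde{\mathbb E}[\mu\cdot d_{\pi_t}(X_t)]\le mC_\mu+O\Big(\frac{n\log n}{a'}+\frac{n\log n}a\sqrt{\Delta+1/a}\Big)=mC_\mu+O(n^{0.47}\log n).\tag{19}$$

The noise sum over $t\le k$ is $O(\sqrt k\log^2n)$. The noise sum over $k<t\le m$ has mean zero on $\mathcal E$, so its integral over $\mathcal F$ is minus its integral over $\mathcal E\setminus\mathcal F$. By (16), its mean given $\mathcal F$ is $O(n^{0.12}\log^2n)$.

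*4) Times after $m$.* For each possible value $s$ of $\tau$ on $\mathcal F$, apply Lemma 3 to $\tilde P_{W|\tau=s}$, with constant $B_i$ and $a=a'=\sqrt k$. Generate each resulting label $Z'_s$ from $W$ independently of the noise, and put $Z'=Z'_\tau$. Then

$$\tilde I(Z';W|\tau)\le\sqrt k\,\big(\tilde I(W_1;W_2)+\tilde H(\tau)\big)=O(\sqrt k\log n).$$

For $m<t\le\tau$, use as reference the input marginals given $(\mathcal F,\tau,Z')$. By (8) and (14), each symbol has weighted mean density at most $C_\mu+O(\log n/\sqrt k)$. There are at most $3k$ such symbols. By a union bound over $s$, their noise sum is $O(\sqrt k\log^2n)$ except with negligible probability.

Finally, apply Lemma 1b) with label $(Z,\tau,Z')$. Its information term is at most $\tilde I(Z;W)+\tilde H(\tau)+\tilde I(Z';W|\tau)$. Together with (18) and (19), this gives

$$nC_\mu\le C_\mu\tilde{\mathbb E}[\tau]+O(n^{0.48}\log n),$$

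which is (17). ∎

## Appendix C: Properties of $\kappa$ and Proof of Theorem 3

### C.I. Continuity

Schedules are continuous and nondecreasing. For a supporting $\mu$, they satisfy $\mu\cdot z(s)\le sC_\mu$. Hence

$$T(z,g)\ge\mu\cdot g/C_\mu.\tag{20}$$

Together with the schedule $z(s)=s\vec R$, this shows that $\kappa$ is finite. Replacing $z(s)$ with $z(s-c)+c\vec R$ shows that $\kappa(\beta+c\vec R)=\kappa(\beta)+c$. Since $\kappa$ is also nondecreasing, it is Lipschitz.

**Lemma 4.** Let $\rho$ be admissible, and let $g\sim\mathcal N(\beta,\mathbf V(\rho))$.

a) Let $z_u$ follow $z$ until time $u$ and have velocity $\vec R$ afterwards. Uniformly over schedules for which $\mathbb E[\min\{T(z,g),u\}]$ is at most a given constant,
$$\mathbb E[T(z_u,g)]\le\mathbb E[\min\{T(z,g),u\}]+O(u^{-1/2}).$$

b) Let $g_n\to g$ in distribution with $\sup_n\mathbb E|g_n|^2<\infty$, and let $u_n\to\infty$. For any schedules $z_n$,
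$$\liminf_n\mathbb E[\min\{T(z_n,g_n),u_n\}]\ge\kappa(\beta).$$

*Proof.* a) Write $T=T(z,g)$. By (20), $\mathbb P[T\ge u]=O(1/u)$. For large $u$, we thus have $z(u)\ge g$ with probability at least $1/2$, so $z(u)\ge-c\mathbf 1$ for a constant $c$. Therefore

$$T(z_u,g)\le\min\{T,u\}+1\{T\ge u\}\frac{|g|+c}{\min_iR_i}.$$

The Cauchy–Schwarz inequality finishes the proof.

b) By Skorokhod's representation, assume $g_n\to g$ almost surely. Fix $\eta,u>0$. The event $g_n\ge g-\eta\mathbf 1$ has probability tending to 1. Using (20) on its complement,

$$\mathbb E[\min\{T(z_n,g_n),u\}]\ge\mathbb E[\min\{T(z_n,g-\eta\mathbf 1),u\}]-o(1).$$

By part a), the last expectation is at least $\kappa(\beta-\eta\mathbf 1)-O(u^{-1/2})$. Let $u\to\infty$ and then $\eta\to0$. ∎

### C.II. Proof of Theorem 3

Fix $v\in\mathcal I$ and $c\ge0$. Consider a schedule with velocity $v$ on an interval of length $c$ and velocity $\vec R$ elsewhere. Moving that interval to $-\infty$ shows that

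$$\kappa(\beta)\le\mathbb E\Big[\max_S\frac{\beta_S+G_S-c(v_S-R_S)}{R_S}\Big].\tag{21}$$

a) The lower bound is (20). The polar of the convex cone

$$\{c(v-\vec R)-y: c\ge0,\ v\in\mathcal I,\ y\ge0\}$$

consists of zero and the supporting vectors. It is therefore the ray of coordinate $S$, so the cone contains the open half-space $\{y:y_S<0\}$. We can thus make $c(v_S-R_S)\ge-\eta$, for any $\eta>0$, while the other two entries of $c(v-\vec R)$ are arbitrarily large. Now (21) gives the upper bound.

b) Let $g,g'$ be independent copies of $\beta+G$, with crossing times $T,T'$, which we may assume finite. We have

$$C_\mu T\ge\mu\cdot g+\mu\cdot(z(T)-g),\qquad z(T)-g\ge0,$$

and likewise for $T'$. If $T\le T'$, then $z(T')\ge g$, so $z(T')-g'\ge(g-g')^+$. Otherwise $z(T)-g\ge(g-g')^-$. Adding the two bounds and taking expectations gives (5).

Under the rank condition, two entries of $H$ in the support of $\mu$ have opposite signs with positive probability. The minimum in (5) is then positive by compactness.

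c) For $S\in\mathcal A$, every schedule satisfies $z_S(s)\le sR_S$, which gives the lower bound. For the upper bound, take $v=\mathbf I(\rho)$ in (21) and let $c\to\infty$. ∎

## Appendix D: Achievability in Theorem 2

Fix $\eta>0$. By continuity and Lemma 4a), we can choose an admissible $\rho$ and a schedule $z$, with velocity $\vec R$ outside a bounded interval, such that

$$T=T(z,\vec b+\eta\mathbf 1-G)\quad\text{satisfies}\quad\mathbb E[T]\le\kappa(\vec b)+O(\eta).$$

*1) Decoding times.* Choose $s_0<0$ such that $z(s)=s\vec R$ for $s\le s_0$ and $\mathbb E[\max\{T,s_0\}]\le\mathbb E[T]+\eta$. Take a grid $s_0<\dots<s_J$ of mesh at most $\eta$, where $s_J$ is a large constant. Continue with $s_{j+1}=\min\{e^{s_j},\log n\}$ until $\log n$ is reached. The decoding times are $0$ and $t_j=\lceil n+s_j\sqrt n\rceil$. There are at most $J+2+\log^*n\le L_n$ of them for large $n$.

*2) Codebooks.* Split the first $t_0$ symbols into segments in the proportions given by $\rho$. On the segment for an atom $p$, draw each codeword of transmitter $i$ uniformly from a type class whose type has the same support as $p_i$ and is within $O(1/n)$ of it.

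Between $t_j$ and $t_{j+1}$, draw symbols independently. Time-share input pairs there so that the mean information increases by at least $\sqrt n(z(s_{j+1})-z(s_j))-O(1)$. A finite set of input pairs, independent of $n$, suffices.

All these draws are independent and are included in $U$. Each codeword law is at most a polynomial in $n$ times the corresponding product law.

*3) Decoder.* Accumulate the densities $\imath_p$ of the scheduled input pairs. Stop at the first $t_j$ at which some message pair has accumulated density at least $\log\vec M+c\log n\,\mathbf 1$, and output such a pair. Stop at the last decoding time in any case.

Consider a pair that is wrong exactly in the messages indexed by $S$. Under the product law for its wrong codewords, the exponential of its $S$-th density has mean at most 1. Markov's inequality and a union bound show that, for a large constant $c$, the probability that any wrong pair ever passes the test is at most $1/n$.

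*4) Decoding time.* The density of the true pair at time $t_j$ has mean at least $n\vec R+\sqrt n\,z(s_j)-o(\sqrt n)$.

Its fluctuation, divided by $\sqrt n$, converges in distribution to $\mathcal N(0,\mathbf V(\rho))$; compare [10]. Indeed, on each segment the conditional mean given the codewords is a permutation sum with bounded entries. By Hoeffding's combinatorial central limit theorem [18], such a sum is asymptotically normal, with the variance of its doubly centered array. Given the codewords, the noise sum is asymptotically normal, and its covariance converges in probability. The symbols after $t_0$ contribute variance $o(n)$.

It follows that $\limsup_n\mathbb P[\tau>t_j]\le\mathbb P[T>s_j]$ for $j<J$.

For $j\ge J$, Azuma's inequality bounds the probability that the true pair fails the test at $t_j$ by $c'e^{-s_j^2/c'}$, where $c'$ does not depend on $s_J$. For large $s_J$,

$$\sum_{j\ge J}e^{s_j}c'e^{-s_j^2/c'}\le\eta.$$

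Therefore $\mathbb E[\tau]\le n+(\kappa(\vec b)+O(\eta))\sqrt n$, and the error probability is $\epsilon'=O(1/n)$.

As in [2], stop at time 0 with probability $(\epsilon-\epsilon')/(1-\epsilon')$, and otherwise use this code. The error probability is then at most $\epsilon$, and the average decoding time is multiplied by $1-\epsilon+O(1/n)$. Letting $\eta\to0$ completes the proof. ∎

## Appendix E: Converse in Theorem 2

At a simple point, the converse follows from Theorems 1 and 3a). So let the channel be identifiable, and let $\mu$ support $R$ with at least two positive entries. By symmetry, assume $\mu_1>0$. Note also that $\mu_2+\mu_{12}>0$. Put

$$\lambda=n+\kappa(\vec b)\sqrt n,\qquad k=n^{0.75},\qquad\Lambda=n^{0.07}.$$

By (7), it suffices to prove $\mathbb E[\Pi]\le o(\sqrt n)$ uniformly over deterministic codes.

### E.I. A Central Limit Theorem for Codeword Pairs

The *indicator vector* of a codeword has entries $1\{X_{it}=x\}$. Suppose that the two codewords are independent and that the covariance matrices of their indicator vectors have norm at most $\Lambda$. Conditioning on one codeword and using the law of total variance gives

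$$\operatorname{Var}\Big[\sum_{t\in\mathcal J}c_t(X_t)\Big]=O\big(\Lambda|\mathcal J|\max_{t,x}c_t(x)^2\big).\tag{22}$$

Given input marginals $p_t$, define

$$\mathsf C_tg=g-\mathbb E[g|X_{1t}]-\mathbb E[g|X_{2t}]+\mathbb E[g].$$

The conditional means are defined for every letter by averaging over the other input and the output. The map $\mathsf C_t$ is an orthogonal projection.

**Lemma 5.** Let $X_1^m$ and $X_2^m$ be as above, with marginals $p_t$. Suppose that, for some fixed $x'\in\mathcal X_2^m$, the output $Y'$ produced by $(X_1^m,x')$ satisfies

$$D\Big(P_{Y'}\Big\|\prod_tP_{Y'_t}\Big)\le n^{0.8}.$$

Let the real functions $g_t(x,y)$ satisfy $g_t=\mathsf C_tg_t$ and $g_t=O(\log n)$. Put

$$\Sigma=n^{-1/2}\sum_{t\le m}g_t(X_t,Y_t),\qquad v=n^{-1}\sum_{t\le m}\mathbb E[g_t^2].$$

Then $\mathbb E[\Sigma^2]=v+o(1)$. If also $n^{-1}\sum_t\mathbb E[g_t^4]=O(1)$, then $\mathbb E[e^{\mathrm i\Sigma}]=e^{-v/2}+o(1)$.

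*Proof.* Let $h_t(x)=\mathbb E[g_t|X_t=x]$, and define $\Sigma_h$ and $v_h$ from $h_t$ as above. By identifiability, the matrix $\mathsf P(\cdot|\cdot,x'_t)$ has a right inverse. Applying it to $h_t(\cdot,x_2)$ gives functions $\psi_t=O(\max|h_t|)$ with

$$\sum_y\mathsf P(y|x_1,x_t')\psi_t(y,x_2)=h_t(x_1,x_2),\qquad\sum_{x_2}p_{2t}(x_2)\psi_t(y,x_2)=0.$$

Marton's inequality [14] states that a law $P$ and a product law $Q$ on $\mathcal Y^m$ have a coupling with expected Hamming distance at most $\sqrt{mD(P\|Q)/2}$. So we can couple $Y'$ with $Y''\sim\prod_tP_{Y_t'}$ at expected distance at most $n^{0.9}$. Take $(X_1^m,Y',Y'')$ independent of $X_2^m$, and put

$$\Sigma'=n^{-1/2}\sum_t\psi_t(Y_t',X_{2t}),\qquad\Sigma''=n^{-1/2}\sum_t\psi_t(Y_t'',X_{2t}).$$

Given $(Y',Y'')$, the difference $\Sigma'-\Sigma''$ is a centered linear form in the indicator vector of $X_2^m$. Its coefficients vanish where the two outputs agree. Hence

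$$\mathbb E[(\Sigma'-\Sigma'')^2]=O(\Lambda n^{-0.1}\log^2n)=O(n^{-0.02}).\tag{23}$$

Given both codewords, $\Sigma'-\Sigma_h$ is a sum of independent centered terms. Let $v'$ be its variance. Given $X_2^m$, $\Sigma''$ is also a sum of independent centered terms, and $(Y_t'',X_{2t})$ has the same law as $(Y_t',X_{2t})$. Therefore

$$\mathbb E[\Sigma'^2]=\mathbb E[\Sigma_h^2]+v',\qquad\mathbb E[\Sigma''^2]=v_h+v'=O(\log^2n).$$

By (23), $\mathbb E[\Sigma_h^2]=v_h+o(1)$. The noise $\Sigma-\Sigma_h$ is orthogonal to $\Sigma_h$ and has variance $v-v_h$. This proves the first claim.

Next suppose that the $g_t$ are uniformly bounded. Each of the three conditionally independent sums above then satisfies the central limit theorem, and its conditional variance concentrates by (22). Thus

$$\mathbb E[e^{\mathrm i\Sigma'}]=e^{-v'/2}\,\mathbb E[e^{\mathrm i\Sigma_h}]+o(1),\qquad\mathbb E[e^{\mathrm i\Sigma''}]=e^{-(v_h+v')/2}+o(1),$$

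$$\mathbb E[e^{\mathrm i\Sigma}]=e^{-(v-v_h)/2}\,\mathbb E[e^{\mathrm i\Sigma_h}]+o(1).$$

Since $v'$ is bounded, (23) gives $\mathbb E[e^{\mathrm i\Sigma_h}]=e^{-v_h/2}+o(1)$. The second claim follows in the bounded case.

In general, write $g_t=\mathsf C_t(g_t1\{|g_t|\le\theta\})+\mathsf C_t(g_t1\{|g_t|>\theta\})$. The first part is bounded. By the first claim and the fourth-moment bound, the normalized sum of the second parts has second moment $O(\theta^{-2})+o(1)$. Let $n\to\infty$ and then $\theta\to\infty$. ∎

### E.II. Partitioning the Messages

Let $e_i$ be the indicator vector of the first $n+\nu$ symbols of transmitter $i$.

*1) Classes.* Put $\mathcal F_0=\Gamma\cap\{\tau\le n+\nu\}$, and let $\mathcal U$ be the set of unassigned messages of transmitter 1, initially $[M_1]$. While $\mathbb P[\mathcal F_0,W_1\in\mathcal U]\ge n^{-2}$, apply Lemma 2 to this event with $t_0=n+\nu$. Declare the resulting set $\mathcal M_1\subseteq\mathcal U$ a *class*, and remove it from $\mathcal U$. This produces at most $e^{j_n}$ classes.

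In the setting of (9), $I_2$ is linear in the first input law. The other two coordinates satisfy

$$I_{12}(\pi_t)-\mathbb E[I_{12}(\pi^A_{1t},\pi_{2t})]=I(A;Y_t),$$

$$I_1(\pi_t)-\mathbb E[I_1(\pi^A_{1t},\pi_{2t})]=I(A;Y_t|X_{2t})\ge I(A;Y_t).$$

Pinsker's inequality, identifiability, and compactness give $I(A;Y_t)\ge c\,\mathbb E|\pi^A_{1t}-\pi_{1t}|^2$ for a constant $c>0$. Since $\mu\cdot\mathbf I(\pi_t)\le C_\mu$, (9) implies, on each class,

$$\mathbb E\big|\mathbb E[e_i|A]-\mathbb E[e_i]\big|^2=O(\nu+\ell)\tag{24}$$

with $i=1$. Because $\mu_2+\mu_{12}>0$, the same construction gives classes for transmitter 2 that satisfy (24) with $i=2$.

Condition from now on on a pair of classes. Then (24) also holds when $A$ indexes any partition of this pair into at most $e^\ell$ rectangles. To see this, fix the other transmitter's message, apply (24) to the induced partition, and average.

*2) Coarse cells.* We refine the trivial partition $A^0$ in $r=n^{0.48}$ rounds. On a cell of $A^j$, let $\pi_t$ be the pair of input marginals, put $d_t=d_{\pi_t}$, and let $K_i$ be the covariance matrix of $e_i$. Let $v_i$ be a unit top eigenvector of $K_i$, and define

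$$f_1(W_1)=\sum_{t\le m}d_t(X_{1t},\pi_{2t}),\qquad f_2(W_2)=\sum_{t\le m}d_t(\pi_{1t},X_{2t}).$$

Obtain $A^{j+1}$ by revealing, for $i=1,2$, the entries of $f_i$ and the number $\langle v_i,e_i\rangle$, each rounded to the nearest integer. The cells remain rectangles, and each round multiplies their number by $n^{O(1)}$.

Let $\pi_t^+$ denote the marginals given $A^{j+1}$, and put

$$\mathcal D=\sum_{t\le m}\big(d_t(\pi_t^+)-\mathbf I(\pi_t^+)\big)\ge0.$$

In each round, the increment of the martingale $\mathbb E[e_i|A^j]$ has mean square at least $\mathbb E\|K_i\|-\frac14$. By (24), the sum of $\mathbb E\|K_i\|$ over the rounds is $O(\nu)$.

By (8) and bilinearity,

$$\mathbb E[\mathcal D]\le\sum_{t\le m}\mathbb E[\mathbf I(\pi_t)-\mathbf I(\pi^+_t)]+2\cdot\mathbf 1,$$

and the differences telescope over the rounds. Moreover, (8) gives $\mathbf I(p)-\mathbf I(p')\le O(|p-p'|\log n+1/n)$. By (24) and the Cauchy–Schwarz inequality, the sum of $\mathbb E[\mathcal D]$ over the rounds is $O(\sqrt{n\nu}\log n)$.

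Consequently, some round $j$ satisfies

$$\mathbb E\|K_1\|+\mathbb E\|K_2\|=O(n^{0.04}),\qquad\mathbb E|\mathcal D|=O(n^{0.28}\log n).\tag{25}$$

Fix this round, and write $A=A^j$ and $A^+=A^{j+1}$. From now on, $\pi_t,\pi_t^+,d_t,f_i,K_i,\mathcal D$ refer to this round.

*3) Fine cells.* Start from the partition $(A^+,X_1^k,X_2^k)$. Run $k$ further rounds that reveal only the rounded eigenvector projections. Apply (24) with $\ell=O(k\log n)$. As above, some round yields a partition $\Omega$ such that

$$\mathbb E\|\operatorname{Cov}(e_i|\Omega)\|=O(\log n),\qquad\mathbb E\big|\mathbb E[e_i|\Omega]-\mathbb E[e_i|A]\big|^2=O(k\log n).\tag{26}$$

Given $A$, the label $\Omega$ is a pair consisting of a function of $W_1$ and a function of $W_2$. Let $p_t$ be the input marginals given $\Omega$.

### E.III. The Information Density on a Fine Cell

Let $\jmath(t)=\sum_{u\le t}\jmath_{\pi_u}(X_u,Y_u)$. Let $\hat\jmath(t)$ be the same sum with its first $k$ terms replaced by $d_u(X_u)$. For $m\le t\le n+\nu$, define

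$$\zeta(t)=\sum_{u\le m}\mathbf I(\pi_u^+)+\sum_{m<u\le t}\mathbf I(\pi_u),\qquad G_n=n^{-1/2}\sum_{u\le m}(\mathsf C_u\jmath_{\pi_u})(X_u,Y_u),$$

where $\mathsf C_u$ is taken with respect to $p_u$. We claim that

$$\hat\jmath(t)=\zeta(t)+\sqrt n\,G_n+\mathcal D+\operatorname{err}(t),\tag{27}$$

where $\operatorname{err}^*=\max_t|\operatorname{err}(t)|$ satisfies

$$\mathbb E\big[(\operatorname{err}^*)^2\,1\{\|K_1\|,\|K_2\|\le\Lambda\}\big]=O(n^{0.83}).\tag{28}$$

To prove this, put

$$\xi_{it}=X_{it}-\pi_{it},\qquad\bar\xi_{it}=p_{it}-\pi_{it},\qquad\xi^+_{it}=\pi_{it}^+-\pi_{it},$$

with letters viewed as point masses. Write $\langle y,y'\rangle_d=\sum_{t\le m}d_t(y_t,y'_t)$. Bilinearity gives

$$\sum_{t\le m}\big(d_t(X_t)-d_t(\pi_t^+)\big)=\sum_i\big(f_i-\mathbb E[f_i|A^+]\big)+\langle\xi_1,\xi_2\rangle_d-\langle\xi_1^+,\xi_2^+\rangle_d,$$

$$\langle\xi_1,\xi_2\rangle_d=\langle\xi_1-\bar\xi_1,\xi_2-\bar\xi_2\rangle_d+\langle\bar\xi_1,\xi_2\rangle_d+\langle\xi_1-\bar\xi_1,\bar\xi_2\rangle_d.$$

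The first term on the right of the second identity, added to the noise sum up to time $m$, equals $\sqrt n\,G_n$. The terms $f_i-\mathbb E[f_i|A^+]$ are $O(1)$.

Given $A$, each of the other three bilinear terms pairs two independent vectors. One is centered, with covariance at most $K_i$. The other has mean square $O(k\log n)$ on average, by (26). On the event in (28), these terms therefore have second moment $O(\Lambda k\log^3n)$. The difference $\hat\jmath-\jmath$ has second moment $O(k\log^2n)$.

It remains to bound the partial sums of $\jmath_{\pi_u}-\mathbf I(\pi_u)$ over $u>m$. Given $A$, each has mean $O(1)$ by (8) and variance $O(\Lambda\nu\log^2n)$ by (22). Consider these sums on a grid of spacing $n^{0.4}$, which has $O(n^{0.12})$ points. Between grid points they change by $O(n^{0.4}\log n)$. Their maximum thus has second moment $O(n^{0.8}\log^2n)$. This proves (28).

Call a fine cell $\omega$ *regular* if all of the following hold on it:

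- $\|K_i\|\le\Lambda$ and $\|\operatorname{Cov}(e_i|\omega)\|\le\Lambda$ for $i=1,2$;
- $|\mathcal D|\le n^{0.4}$ and $\mathbb E[(\operatorname{err}^*)^2|\omega]\le n^{0.9}$;
- $\sum_{t\le m}|p_t-\pi_t|^2\le n^{0.8}$;
- its probability under the original message distribution is at least $\exp(-n^{0.76})$.

There are $\exp(O(k\log n))$ fine cells over all pairs of classes. By this count, (25), (26), (28), and Markov's inequality, the irregular cells have total probability $O(n^{-0.03})$.

Call a regular cell *reliable* if $\mathbb P[\mathcal E|\omega]>0$ and $\mathbb P[\mathcal F|\mathcal E,\omega]\ge1-2\nu/k$.

Let $\tau^*$ be the first $t\in(m,n+\nu]$ at which $\hat\jmath(t)\ge\log\vec M-n^{0.495}\mathbf 1$. Put $\tau^*=n+\nu$ if there is no such $t$.

**Lemma 6.** Uniformly over codes and reliable cells, $\mathbb E[\tau^*|\omega]\ge\lambda-o(\sqrt n)$.

*Proof.* It suffices to consider an arbitrary sequence of codes and reliable cells, and we may pass to subsequences.

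The inputs $X^k$ are constant on $\omega$. So, given $\omega$, $Y^k$ is independent of the messages and of the later outputs. Reliability then implies that $W$ can be decoded from $Y_{k+1}^{n+2k}$, given $\omega$, with error probability at most $2n^{-0.23}$.

The outputs between times $m$ and $n+2k$ have entropy $O(k)$, and $H(W_S|\omega)\ge\log M_S-n^{0.76}$. Fano's inequality therefore gives, for each $S$,

$$nR_S-O(n^{0.77})\le I(W_S;Y^m|W_{S^c},\omega)\le\sum_{t\le m}I_S(p_t).\tag{29}$$

On the other hand, $\sum_{t\le m}\mu\cdot\mathbf I(p_t)\le n\mu\cdot\vec R$. Since $\mu_1>0$, the second inequality in (29) has gap $O(n^{0.77})$ for $S=1$. That gap is the average over $W_2$ of the divergence between the conditional law of $Y^m$ and the product of its marginals. Hence some codeword $x'$ of transmitter 2 satisfies the hypothesis of Lemma 5.

Let $\rho_n$ be the empirical distribution of $\pi_1,\dots,\pi_m$. Along a subsequence, $(\mathbf I(\rho_n),\mathbf V(\rho_n))$ converges to $(\mathbf I(\rho),\mathbf V(\rho))$ for some $\rho$. Regularity gives $n^{-1}\sum_t|p_t-\pi_t|=O(n^{-0.1})$. So $\rho$ is admissible by (29).

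The moments of $\mathsf C_t\jmath_{\pi_t}$ of order at most four are polynomials in $p_t$ with coefficients $O(\log^4n)$. Replacing $p_t$ with $\pi_t$ therefore changes their time averages by $o(1)$.

Under $\pi_t$, the fourth moment of $\jmath_{\pi_t}$ is bounded, because $q\log^4q$ is bounded on $[0,1]$. Also, $\jmath_{\pi_t}-\imath_{\pi_t}$ has second moment $O(1/n)$, because $q\log^2(1+1/(nq))\le1/n$. Lemma 5, applied to each fixed linear combination of coordinates, now shows that

$$G_n\to\mathcal N(0,\mathbf V(\rho))\text{ in distribution given }\omega,$$

with bounded second moments.

Extend $\zeta$ to $0\le t\le m$ by the partial sums of $\mathbf I(\pi_u^+)$, and interpolate linearly. Put

$$z_n(s)=\frac{\zeta(n+s\sqrt n)-n\vec R}{\sqrt n},\qquad-\sqrt n\le s\le\nu/\sqrt n.$$

Continue $z_n$ with velocity $\vec R$ in both directions. Since $z_n(-\sqrt n)=-\sqrt n\,\vec R$, this is a schedule. By (27) and regularity,

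$$\frac{\tau^*-n}{\sqrt n}\ge\min\{T(z_n,g_n),\ \nu/\sqrt n\},$$

where $g_n-(\vec b-G_n)\to0$ in mean square given $\omega$. Lemma 4b) completes the proof. ∎

### E.IV. Completion of the Proof

The references $\pi_t$ are determined by the pair of classes and by $A$. These labels take $\exp(O(n^{0.49}\log n))$ values in total. Use uniform denominators for unassigned messages and after time $n+\nu$.

Let $\mathcal N$ be the union of the following events:

- the event in (11);
- the event that $\mathcal F_0$ occurs and a message is unassigned;
- the three exceptional events of Lemma 1a) with $\gamma=2\log n$;
- the event $|\hat\jmath-\jmath|>n^{0.4}$.

Then $\mathbb P[\mathcal N]=O(n^{-2})$.

Outside $\mathcal N$, we have $\Pi\le0$ whenever a message is unassigned. When both messages are assigned, we have (12) and also

$$\Pi\le(\lambda-\tau^*)1_{\mathcal E}.\tag{30}$$

To check (30), consider three cases. If $\tau\le k$, the decoder errs, so $\Pi\le0$. If $\tau>k$ and the decoder errs, then $\Pi<-k\le\lambda-\tau^*$. If the decoder is correct, then $\tau\ge\tau^*$.

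Ignoring $\mathcal N$ changes each expectation below by $O(1/n)$ in total. The fine cells contribute to $\mathbb E[\Pi]$ as follows.

- By (12), irregular cells contribute at most $2\nu\cdot O(n^{-0.03})=O(n^{0.49})$.
- By (12), regular cells that are not reliable contribute at most zero.
- On a reliable cell, $\tau^*$ is a function of the messages and of the outputs after time $k$. It is therefore independent of $\mathcal E$ given $\omega$. By (30) and Lemma 6, the cell contributes at most
$$\mathbb P[\mathcal E,\omega]\big(\lambda-\mathbb E[\tau^*|\omega]\big)\le\mathbb P[\omega]\cdot o(\sqrt n).$$

Summing gives $\mathbb E[\Pi]\le o(\sqrt n)$, and (7) proves the converse in (3). ∎
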